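\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Cni}{\mathcal{C}^{ni}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

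\title[DT-instantons on the flag manifold]{DT-instantons on every homogeneous $\SO(3)$-bundle over the flag manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Equip the manifold of full flags in $\CC^3$ with its non-integrable invariant almost complex structure. Ball and Oliveira showed that exactly three homogeneous $\SO(3)$-bundles admit invariant irreducible DT-instantons, and left open what happens on the other bundles when invariance is dropped.

We prove that every homogeneous $\SO(3)$-bundle, including the trivial one, carries an irreducible DT-instanton for a nonempty open set of invariant metrics. On each nontrivial bundle the number of inequivalent solutions is unbounded as the metric varies, on both sides of the stability wall. We also prove that, for almost every fixed invariant metric, infinitely many of these bundles carry irreducible DT-instantons.
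\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

On a general almost Hermitian $6$-manifold the Hermitian-Yang-Mills (HYM) equations are overdetermined. The DT-instanton equations correct this by adding a Higgs field. They go back to Thomas's thesis \cite{Th}, and Tanaka \cite{Ta} described a Hitchin-Kobayashi correspondence for them on K\"ahler threefolds. The first irreducible non-K\"ahler solutions were found by Ball and Oliveira \cite{BO}, who imposed $\SU(3)$-invariance on the flag manifold $\FF=\SU(3)/T^2$. Their solutions live on the three $\SO(3)$-bundles attached to the roots of $\SU(3)$. In the discussion following their Theorem 1 they raise the question of existence on the other homogeneous $\SO(3)$-bundles. This article answers it affirmatively for all of them.

We know of no intervening work on this question. Among related results, Popov and Szabo \cite{PS} describe homogeneous pseudo-holomorphic bundles by quivers, and Charbonneau and Harland \cite{CH} compute infinitesimal deformations of homogeneous nearly K\"ahler instantons. More recently, Gutwein and Wang \cite{GW} developed a deformation theory for instantons with conical singularities, and Charbonneau, Oliveira and Sena-Dias \cite{COS} used symmetry to solve the deformed HYM equation for K\"ahler metrics on $\FF$.

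\subsection{The DT-instanton equations on $\FF$}

Let $P$ be an $\SO(3)$-bundle over an almost Hermitian $6$-manifold. A \emph{DT-instanton} consists of a connection $A$ on $P$ and a form $u\in\Omega^{0,3}(\mathfrak g_P^{\CC})$ such that
\begin{equation}\label{eq:DT}
F_A^{0,2}=\overline\partial_A^*u,\qquad \Lambda F_A=\ast[u\wedge\overline u].
\end{equation}
We call it \emph{irreducible} if $A$ has holonomy $\SO(3)$ and, as in the introduction of \cite{BO}, also $\overline\partial_A^*u\neq0$.

We use the notation of \cite{BO}. Thus $J^{ni}$ is the non-integrable invariant almost complex structure on $\FF$, and $\Cni$ is the space of compatible invariant metrics. Such a metric is given by three lengths $A_1,A_2,A_3>0$, and we identify it with
$$t=(t_1,t_2,t_3),\qquad t_k=A_k^{-2}.$$
The ray $t_1=t_2=t_3$ consists of the nearly K\"ahler metrics.

An integral weight $r$ of $\SU(3)$ is a triple of integers $(n_1,n_2,n_3)$ with sum zero. Up to sign, the roots are $r_1=(2,-1,-1)$ and its cyclic shifts $r_2,r_3$. A weight determines a line bundle $L_r$ and a homogeneous $\SO(3)$-bundle $P_r$ with adjoint bundle $\RR\oplus L_r$. Every homogeneous $\SO(3)$-bundle arises in this way, and $P_r\cong P_{r'}$ exactly when $r'=\pm r$ (see the appendix). By \cite[Section 5]{BO}, the degree $\deg(L_r)$ is a \emph{negative} multiple of
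$$\delta_r(t)=n_1t_1+n_2t_2+n_3t_3 .$$
For $r\ne0$ we call $W_r=\{\delta_r=0\}\subset\Cni$ the \emph{wall} of $r$. Each wall contains the nearly K\"ahler ray.

The main theorem of \cite{BO} says that invariant irreducible DT-instantons occur only on $P_{r_1},P_{r_2},P_{r_3}$, and that $P_{r_k}$ has one if and only if $\deg(L_{r_k})<0$.

\subsection{Main results}

Without invariance, neither the condition on the weight nor the condition on the degree is necessary.

\begin{theorem}\label{thm:all}
For every integral weight $r=(n_1,n_2,n_3)$ there is a nonempty open subset of $\Cni$ on which $P_r$ carries an irreducible DT-instanton. More precisely:
\begin{itemize}
\item[(i)] Suppose $n_1n_2n_3>0$. Let $t^0\in W_r$ lie outside a certain countable set of rays, which does not include the nearly K\"ahler ray. Then $P_r$ carries an irreducible DT-instanton for all $t$ near $t^0$ with $\deg(L_r)<0$.
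\item[(ii)] Suppose $r\neq0$ and let $m\geq1$. There is $t^0\in W_r$ such that, for all $t$ near $t^0$ with $\deg(L_r)\neq0$, the bundle $P_r$ carries at least $m$ irreducible DT-instantons that are pairwise inequivalent under gauge transformations and $\SU(3)$.
\item[(iii)] The trivial bundle $P_0$ carries an irreducible DT-instanton whenever $(A_1,A_2,A_3)$ is sufficiently close to $(\frac12,\frac12,1)$ and $A_3\neq A_1+A_2$.
\end{itemize}
\end{theorem}

Since $P_r\cong P_{-r}$, part (i) applies to every regular weight. At any metric that is not nearly K\"ahler, some $\deg(L_{r_k})$ is negative. Applying (i) to the weights $r_k,2r_k,\dots,mr_k$ for $k=1,2,3$ therefore gives the following.

\begin{corollary}
For each $m$, the point $(1,1,1)\in\Cni$ has a neighbourhood in which every metric that is not nearly K\"ahler admits irreducible DT-instantons on at least $m$ non-isomorphic bundles.
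\end{corollary}

In theorem \ref{thm:all} the metric is chosen to suit the bundle. Our second theorem fixes the metric. We call $t$ \emph{resonant} if an explicit fourth order operator on functions, given in definition \ref{def:res}, has a nonconstant function in its kernel.

\begin{theorem}\label{thm:ae}
For almost every metric in $\Cni$, infinitely many pairwise non-isomorphic bundles $P_r$ carry irreducible DT-instantons. Specifically, this holds for every non-resonant metric lying on no wall. In particular it holds in each of these cases:
\begin{itemize}
\item[(a)] $A_1/A_3$ and $A_2/A_3$ are algebraically independent over $\mathbb Q$;
\item[(b)] $\max t_k\le2\min t_k$, and $t_1-t_3$, $t_2-t_3$ are linearly independent over $\mathbb Q$.
\end{itemize}
\end{theorem}

These theorems do not determine the whole set of metrics for which a given $P_r$ has an irreducible solution. We do not know whether (i) extends to the entire region $\deg(L_r)<0$, nor whether theorem \ref{thm:ae} extends to every metric that is not nearly K\"ahler.

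All our solutions are perturbations of reducible pairs, obtained by Lyapunov-Schmidt reduction. For HYM connections in the integrable case, local wall-crossing is studied by Clarke and Tipler \cite{CT}. In our setting the constant Higgs field of the reducible pair is a spectral parameter, which must be chosen so that the linearized equation has a suitable kernel. Section \ref{sec:prelim} puts the equations in elliptic form, section \ref{sec:lin} finds the kernels, and section \ref{sec:nonlin} solves the nonlinear problem. For regular weights the kernel consists of Kostant's harmonic forms \cite{Ko}. Zero modes of the same kind occur in the matrix model of Steinacker and Zahn \cite{SZ}. Theorem \ref{thm:ae} uses estimates that are uniform as $|r|\to\infty$, together with Diophantine approximation.

\section{Preliminaries}\label{sec:prelim}

\subsection{Invariant operators on $\FF$}

Throughout, $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. The set-up is symmetric under cyclic relabelling. In $\mathfrak{sl}_3(\CC)$ put
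$$e_1=E_{23},\quad e_2=E_{31},\quad e_3=E_{12},\qquad f_k=e_k^*,\qquad h_k=[e_k,f_k].$$
Then
\begin{equation}\label{eq:brackets}
[e_i,e_j]=f_k,\qquad [f_j,f_i]=e_k,\qquad [e_k,f_l]=0\quad(k\neq l).
\end{equation}
The coordinates of a weight are $n_k=r(h_k)=\langle r,r_k\rangle$, where $r_k$ is the root of $e_k$ and $|r_k|^2=2$. Let $\zeta_1,\zeta_2,\zeta_3$ be the $(2,3)$, $(3,1)$ and $(1,2)$ entries of the Maurer-Cartan form. They span the $(0,1)$-forms of $J^{ni}$, and the metric is $\sum A_k^2\big((\Re\zeta_k)^2+(\Im\zeta_k)^2\big)$.

We view $\mathfrak{sl}_3(\CC)$ as the space of left-invariant complex vector fields on $\SU(3)$. We write $\|\cdot\|_p$ for the $L^p$ norm of the normalized Haar measure, and $\|\cdot\|=\|\cdot\|_2$. The adjoint of $e_k$ is $f_k$, and $\overline{e_ks}=-f_k\overline s$. A function $s$ has \emph{weight} $\nu$ if $h_ks=\nu(h_k)s$ for all $k$. In that case
\begin{equation}\label{eq:weight}
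\|f_ks\|^2-\|e_ks\|^2=\nu(h_k)\|s\|^2 .
\end{equation}
Sections of $L_r$ are functions of weight $-r$. We put $|\nabla s|^2=\sum_k(|e_ks|^2+|f_ks|^2)$.

For an irreducible representation $V$, the \emph{$V$-component} is the $V$-isotypic part of the right regular representation. It is finite dimensional and preserved by $e_k$ and $f_k$. Let $\Lambda_V$ be the highest weight of $V$, let $\rho$ be half the sum of the positive roots, and set $c_V=\frac12|\Lambda_V+\rho|^2$.

For a function $s$ and a triple of functions $x$ we write
$$es=(e_1s,e_2s,e_3s),\qquad e\cdot x=\sum e_kx_k,\qquad tx=(t_1x_1,t_2x_2,t_3x_3),$$
and likewise for $f$. Define an operator $R$ on triples, with adjoint $R^*$, by
$$(Rx)_k=e_ix_j-e_jx_i,\qquad (R^*y)_k=f_jy_i-f_iy_j .$$
From \eqref{eq:brackets}, and by taking adjoints,
\begin{equation}\label{eq:R}
Res=fs,\qquad R^*fs=es,\qquad f\cdot R^*y=e\cdot y,\qquad e\cdot Rx=f\cdot x.
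\end{equation}

\begin{lemma}\label{lem:bochner}
Every triple $x$ satisfies
\begin{equation}\label{eq:bochner}
\sum_k t_it_j\|(Rx)_k\|^2+\|f\cdot tx\|^2=\sum_kt_k\big(t_k\|f_kx_k\|^2+t_i\|e_ix_k\|^2+t_j\|e_jx_k\|^2\big).
\end{equation}
In particular $(R^*Rx+e(f\cdot x))_k=\Box_kx_k$, where $\Box_k=e_kf_k+f_ie_i+f_je_j$. On functions of weight $r_k-r$ in the $V$-component, $\Box_k$ is the scalar $c_V-\frac12|r|^2$. The same statements hold with $e,f,R,r_k$ replaced by $f,e,R^*,-r_k$.
\end{lemma}
\begin{proof}
Since $[e_i,f_j]=0$, we have $\langle e_ix_j,e_jx_i\rangle=\langle f_jx_j,f_ix_i\rangle$. So the cross terms on the left of \eqref{eq:bochner} cancel. Taking $t=(1,1,1)$ gives the operator identity. The Casimir operator has eigenvalue $2c_V-2$, and on functions of weight $\nu$ it equals
$$\sum_l(e_lf_l+f_le_l)+|\nu|^2=2\Box_k+|\nu-r_k|^2-2 .$$
This gives the scalar. The last statement follows by complex conjugation.
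\end{proof}

\subsection{The equations in Coulomb gauge}

Let $H=\diag(\frac12,-\frac12)$ and let $E_+,E_-$ be the upper and lower elementary matrices in $\mathfrak{sl}_2(\CC)$. Then $\mathfrak g_{P_r}^{\CC}=\CC H\oplus L_rE_+\oplus L_{-r}E_-$. The canonical invariant connection, which we denote by $A^r$, differentiates sections by $e_k$ and $f_k$.

Write $A=A^r+a$ and $a_k=a(e_k)$, so that $a(f_k)=a_k^*$. The curvature $F=F_A$ satisfies
\begin{align*}
F(e_i,e_j)&=e_ia_j-e_ja_i-a_k^*+[a_i,a_j],\\
F(e_k,f_k)&=-n_kH+e_ka_k^*-f_ka_k+[a_k,a_k^*].
\end{align*}
A \emph{field} is a tuple $w=(a_1,a_2,a_3;U)$, where $U$ is a section of $\mathfrak g_{P_r}^{\CC}$. Define a map $\cF_t=(\cF^1,\cF^2,\cF^3;\cF^0)$ from fields to fields by
\begin{equation}\label{eq:F}
\begin{aligned}
\cF^k&=f_ja_i^*-f_ia_j^*-a_k-t_ke_kU^*+t_k[U^*,a_k]+[a_j^*,a_i^*],\\
\cF^0&=\sum_kt_k\big(e_ka_k^*+\tfrac12[a_k,a_k^*]\big)-\tfrac12\delta_r(t)H .
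\end{aligned}
\end{equation}

\begin{proposition}\label{prop:reduce}
Let $w$ be a smooth field with $\cF_t(w)=0$. Put $\Psi=\frac12(U+U^*)$ and $u=-\frac12\Psi\,\zeta_1\wedge\zeta_2\wedge\zeta_3$. Then $(A,u)$ is a DT-instanton and $d_{A^r}^*a=0$. Moreover, $\overline\partial_A^*u=0$ if and only if $d_A\Psi=0$.
\end{proposition}
\begin{proof}
The anti-Hermitian part of $\cF^0=0$ is $\sum t_k(e_ka_k^*+f_ka_k)=0$, that is $d_{A^r}^*a=0$. Its Hermitian part and the adjoints of the equations $\cF^k=0$ are
\begin{equation}\label{eq:system}
\sum t_kF(e_k,f_k)=0,\qquad F(e_i,e_j)=-t_k\nabla^A_{f_k}U .
\end{equation}
The first of these says $\Lambda F_A=0$.

We show that $U-U^*$ is parallel, by a variant of the half-flat vanishing argument in \cite[Section 3.3]{BO}. The Bianchi identity evaluated on $(e_1,e_2,e_3)$ gives
$$\sum t_k\nabla^A_{e_k}\nabla^A_{f_k}U=\sum F(e_k,f_k).$$
By the first equation in \eqref{eq:system}, the operator on the left equals $\sum t_k\nabla^A_{f_k}\nabla^A_{e_k}$. It is therefore a positive multiple of $d_A^*d_A$. The right side is Hermitian, so $d_A^*d_A(U-U^*)=0$ and $U-U^*$ is parallel. Hence \eqref{eq:system} also holds with $\Psi$ in place of $U$.

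For a $(0,2)$-form $\beta$ we have $(\overline\partial_A\beta)(e_1,e_2,e_3)=\sum\nabla^A_{e_k}\beta(e_i,e_j)$, because $[e_i,e_j]$ has type $(1,0)$. Taking adjoints, with $|\zeta_k|^2=2t_k$, gives $(\overline\partial_A^*u)(e_i,e_j)=-t_k\nabla^A_{f_k}\Psi$. Also $[u\wedge\overline u]=0$, since $\Psi=\Psi^*$. So \eqref{eq:DT} holds. The last claim follows from $(\nabla^A_{f_k}\Psi)^*=-\nabla^A_{e_k}\Psi$.
\end{proof}

As $\FF$ is simply connected, $A$ has holonomy $\SO(3)$ exactly when the adjoint bundle has no nonzero parallel section. We test this with the next lemma.

\begin{lemma}\label{lem:irr}
Suppose $d_{A^r}^*a=0$ and $d_As=0$. Write $s=s_0+s'$, where $s_0$ is $A^r$-parallel and $s'$ is orthogonal to all $A^r$-parallel sections. Then $\|d_{A^r}s'\|\le\|[a,s']\|$. In particular, if $a$ is sufficiently small in $C^0$ (locally uniformly in $t$), then $s=s_0$ and $[a,s_0]=0$.
\end{lemma}
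\begin{proof}
We have $d_{A^r}s'+[a,s_0]+[a,s']=0$, and $[a,s_0]$ is coclosed. Pairing with $d_{A^r}s'$ gives the inequality. The rest follows from the Poincar\'e inequality.
\end{proof}

\section{The linearized equations at reducible connections}\label{sec:lin}

Let $\bH=(0;H)$. For $\phi\in\RR$ and $z\in\CC$ we expand
\begin{equation}\label{eq:expand}
\cF_t\big((\phi+z)\bH+w\big)=\cD_{t,\phi}w+B_zw+Q(w)-\tfrac12\delta_r(t)\bH .
\end{equation}
Here $Q$ collects the commutator terms of \eqref{eq:F}, $B_zw=(\overline z\,t_k[H,a_k];0)$, and $\cD_{t,\phi}$ is real linear. Write
$$a_k=b_kH+x_kE_++\overline y_kE_-,\qquad U=\chi H+\eta E_+-\overline\xi E_- .$$
We call $w^d=(b,\chi)$ the \emph{diagonal} part of $w$, and $w^o=(x,y,\xi,\eta)$ its \emph{off-diagonal} part. The functions $x_k$, $y_k$, $\xi$, $\eta$ have weights $r_k-r$, $-r_k-r$, $-r$, $-r$.

The operator $\cD_{t,\phi}$ preserves this splitting. On off-diagonal fields,
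\begin{align}
\cD^o_{t,\phi}w&=\big(R^*y-(1-\phi t)x+te\xi,\ \ Rx-(1+\phi t)y+tf\eta,\ \ f\cdot tx,\ \ e\cdot ty\big),\label{eq:D}\\
B_zw&=(\overline z\,tx,\,-z\,ty,\,0,\,0).\label{eq:B}
\end{align}
The diagonal part $\cD^d_t$ is independent of $r$ and $\phi$. It is given by \eqref{eq:D} with $r=0$, $\phi=0$ and $(x,y,\xi,\eta)=(b,\overline b,-\overline\chi,\chi)$. These formulas show that $\cD_{t,\phi}$ is self-adjoint for the real $L^2$ product. It is elliptic, since its principal part is a twisted $\overline\partial+\overline\partial^*$ up to invertible algebraic factors.

We give off-diagonal fields the complex structure and Hermitian product of the tuples $(x,y,\xi,\eta)$. The map $\cF_t$ commutes with conjugation by $\exp(\sqrt{-1}\,\theta H)$, which fixes $w^d$ and multiplies $w^o$ by $e^{\sqrt{-1}\,\theta}$. Finally, put
$$q_t(w)=\sum t_k\big(\|x_k\|^2-\|y_k\|^2\big).$$
Then $\int\tr(H\cF^0)=\frac12q_t(w)-\frac14\delta_r(t)$. So the $\CC\bH$-component of \eqref{eq:expand} vanishes exactly when
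\begin{equation}\label{eq:moment}
q_t(w)=\tfrac12\delta_r(t).
\end{equation}

Put $\Delta_k=f_ke_k$ and $\Delta_t=\sum t_k\Delta_k$. If $\delta_r(t)=0$, then $\Delta_t=\sum t_ke_kf_k$ on functions of weight $-r$. It is then a positive multiple of the connection Laplacian of $L_r$, and so it is invertible when $r\neq0$. Apply $f\cdot$ to the first entry of \eqref{eq:D}, apply $e\cdot$ to the second, and add. By \eqref{eq:R},
\begin{equation}\label{eq:xieta}
\delta_r(t)=0\ \text{ and }\ \cD^o_{t,\phi}w=0\quad\Longrightarrow\quad\Delta_t(\xi+\eta)=0 .
\end{equation}

\subsection{The diagonal part}

\begin{definition}\label{def:res}
The metric $t$ is \emph{resonant} if the operator
$$S_t=\Delta_t^2-2\sum_k(t_k-t_i)(t_k-t_j)\Delta_k$$
annihilates a nonconstant function on $\FF$.
\end{definition}

\begin{proposition}\label{prop:diag}
The kernel of $\cD^d_t$ contains $\CC\bH$. On the orthogonal complement of $\CC\bH$ in this kernel, the map $(b,\chi)\mapsto\chi$ is injective and takes values in the real functions of mean zero in $\ker S_t$. In particular, $\ker\cD^d_t=\CC\bH$ if $t$ is not resonant.
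\end{proposition}
\begin{proof}
Consider the kernel of \eqref{eq:D} for $r=0$ and $\phi=0$, one $V$-component at a time. For trivial $V$, the weights force $x=y=0$, and $\xi,\eta$ are arbitrary constants. For nontrivial $V$, \eqref{eq:xieta} gives $\xi=-\eta$, so
$$R^*y-x=te\eta,\qquad Rx-y=-tf\eta,\qquad f\cdot tx=e\cdot ty=0 .$$
The first equation and \eqref{eq:R} give $e\cdot y-f\cdot x=\Delta_t\eta$. Applying $R^*$ to the second equation and $R$ to the first, lemma \ref{lem:bochner} gives
\begin{equation}\label{eq:xy}
\begin{aligned}
(c_V-1)x&=e(f\cdot x)+te\eta-R^*tf\eta,\\
(c_V-1)y&=f(e\cdot y)-tf\eta+Rte\eta .
\end{aligned}
\end{equation}
Substituting into $e\cdot ty-f\cdot tx=0$ we find
$$\Delta_t^2\eta-2\sum t_k^2\Delta_k\eta+(Z+Z^*)\eta=0,\qquad\text{where } Z\eta=e\cdot tRte\eta .$$
By \eqref{eq:brackets}, on functions of weight zero,
$$Z=\sum_kt_it_j(e_je_ke_i-e_ie_ke_j)=\sum_kt_it_j(\Delta_i+\Delta_j-\Delta_k).$$
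Hence $S_t\eta=0$. If $\eta=0$, then \eqref{eq:xy} and $f\cdot tx=0$ give $\Delta_t(f\cdot x)=0$. So $f\cdot x=0$, and $x=0$ because $c_V>1$. Likewise $y=0$. For a diagonal field, $\xi=-\eta$ says that $\chi$ is real.
\end{proof}

\begin{lemma}\label{lem:res}
The resonant metrics are the union of the zero sets of countably many homogeneous polynomials in $t$ with rational coefficients. No metric with $\max t_k\le2\min t_k$ is resonant. In particular, none of these polynomials vanishes at $(1,1,1)$.
\end{lemma}
\begin{proof}
The polynomials are the determinants of $S_t$ on the zero weight spaces of the nontrivial $V$. Their coefficients are rational because $V$ has a weight basis in which $e_k,f_k$ are rational matrices.

Now let $1\le t_k\le2$ for all $k$. A nontrivial $V$ with a zero weight has the roots among its weights. So $\Delta:=\sum\Delta_k=c_V-1\geq3$ on its zero weight space. There $\Delta_t^2\geq3\Delta_t\geq3\Delta$, while $|(t_k-t_i)(t_k-t_j)|\le1$. Thus $S_t\geq\Delta>0$.
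\end{proof}

At the nearly K\"ahler metric this agrees with the rigidity of abelian instantons proved in \cite{CH}.

\subsection{The off-diagonal part}

On a wall, $\xi$ and $\eta$ can be removed by an infinitesimal gauge transformation. Define the self-adjoint operator
$$\cM_{t,\phi}(x,y)=\big(R^*y-(1-\phi t)x,\ Rx-(1+\phi t)y\big).$$

\begin{lemma}\label{lem:M}
If $r\neq0$, $t\in W_r$ and $\phi\neq0$, there is an isomorphism $\ker\cD^o_{t,\phi}\to\ker\cM_{t,\phi}$ preserving $q_t$. In particular, $\ker\cM_{t,\phi}$ is finite dimensional.
\end{lemma}
\begin{proof}
On $\ker\cD^o_{t,\phi}$ we have $\eta=-\xi$ by \eqref{eq:xieta}. By \eqref{eq:R}, $\cM_{t,\phi}(e\xi,f\xi)=\phi(te\xi,-tf\xi)$. Hence
$$(x',y')=(x,y)+\phi^{-1}(e\xi,f\xi)$$
lies in $\ker\cM_{t,\phi}$. Conversely, \eqref{eq:R} shows that each $(x',y')\in\ker\cM_{t,\phi}$ has $f\cdot tx'=e\cdot ty'$, and solving $\Delta_t\xi=\phi\,f\cdot tx'$ gives the inverse map. In $q_t(x',y')$ the cross terms vanish because $f\cdot tx=e\cdot ty=0$. The term $q_t(e\xi,f\xi)$ vanishes by \eqref{eq:weight}.
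\end{proof}

Suppose first that $n_1n_2n_3>0$, and relabel so that $n_1>0>n_2,n_3$. Let
$$N_r=\{x=(\sigma,0,0),\ y=0,\ \xi=\eta=0\ :\ f_1\sigma=e_2\sigma=e_3\sigma=0\}.$$
By \eqref{eq:D}, $N_r\subset\ker\cD^o_{t,1/t_1}$ for \emph{every} $t$, and $q_t$ is positive definite on $N_r$.

Take $r_2,r_3$ as simple roots. Then $\rho=-r_1$, and the weight $r_1-r$ of $\sigma$ is dominant. If it occurs in $V$, then $\Lambda_V=r_1-r+\beta$, where $\beta=m_2r_2+m_3r_3$ with integers $m_2,m_3\geq0$. On functions of this weight in the $V$-component, lemma \ref{lem:bochner} gives
\begin{equation}\label{eq:gap}
\Box_1=m_2|n_2|+m_3|n_3|+\tfrac12|\beta|^2 .
\end{equation}
So $N_r=\ker\Box_1$ corresponds to $\beta=0$. It is a nonzero irreducible representation of $\SU(3)$ under left translation.

\begin{proposition}\label{prop:regular}
Let $n_1>0>n_2,n_3$. For $t\in W_r$ outside a countable set of rays, which does not include the nearly K\"ahler ray, $t$ is non-resonant and $\ker\cD^o_{t,1/t_1}=N_r$.
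\end{proposition}
\begin{proof}
Let $t=(1,1,1)$ and $\cM_{t,1}(x,y)=0$. Then $R^*y=0$ and $Rx=2y$, so $y=0$. Hence $Rx=0$ and $f\cdot x=e\cdot Rx=0$. By \eqref{eq:bochner}, $\Box_1x_1=0$ and $e_1x_2=e_1x_3=0$. As $h_1$ acts on $x_2$ and $x_3$ by $-n_1-1<0$, \eqref{eq:weight} gives $x_2=x_3=0$. So the kernel is $N_r$.

The rays of $W_r$ are parametrized by the segment $W_r\cap\{t_1=1\}$. On each $V$-component of $N_r^\perp$, the determinant of $\cM_{t,1}$ is a polynomial on this segment that is nonzero at $(1,1,1)$. It therefore has finitely many zeros. The same is true of the polynomials in lemma \ref{lem:res}. Now apply lemma \ref{lem:M}.
\end{proof}

For arbitrary $r\neq0$ we find kernels of both signs by moving towards an end of the wall.

\begin{proposition}\label{prop:ends}
Let $r\neq0$ and $m\geq1$. There are a non-resonant $t\in W_r$ and, for each sign $\pm$, distinct numbers $\phi^\pm_1,\dots,\phi^\pm_m$ in $I_\pm=\pm[\frac12,\frac32]$ with the following property. Each $\ker\cD^o_{t,\phi_l^\pm}$ is nonzero, and $\pm q_t$ is positive definite on it.
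\end{proposition}
\begin{proof}
Relabel so that $n_1n_2<0$, and consider
$$t(\lambda)=(1+\lambda|n_2|,\ 1+\lambda|n_1|,\ 1)\in W_r,\qquad\lambda\geq0 .$$
By lemma \ref{lem:M} we may work with $\cM$. Let $M_V(\lambda,\phi)$ be the Hermitian matrix by which $\cM_{t(\lambda),\phi}$ acts on the $V$-component.

\medskip\noindent\textbf{Step 1:} We fix $V$ and let $\lambda\to\infty$, with $\phi\in I_+\cup I_-$.

Split the variables into $(x_1,x_2,y_1,y_2)$ and $(x_3,y_3)$. The first diagonal block of $M_V$ is $\phi\lambda$ times a fixed invertible matrix, plus a bounded matrix. So its inverse is $O(\lambda^{-1})$, and its signature is constant on each of $I_\pm$. The mixed blocks are bounded. Since $(Rx)_3$ does not involve $x_3$, the Schur complement on $(x_3,y_3)$ is
$$\diag(\phi-1,\,-\phi-1)+O(\lambda^{-1}).$$
For large $\lambda$ this has two consequences.
\begin{itemize}
\item[(a)] If $\phi\in I_+$, all entries of a unit vector in $\ker M_V$ other than $x_3$ are $O(\lambda^{-1})$. On such a vector $q_{t(\lambda)}=1+O(\lambda^{-1})>0$.
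\item[(b)] If $r_3-r$ is a weight of $V$, the signatures of $M_V$ at $\phi=\frac12$ and $\phi=\frac32$ differ. So $M_V(\lambda,\phi)$ is singular for some $\phi\in I_+$.
\end{itemize}
The same holds for $I_-$, with $y_3$, $-q$ and $-r_3-r$ in place of $x_3$, $q$ and $r_3-r$.

\medskip\noindent\textbf{Step 2:} The estimates above are not uniform in $V$, so we must separate the different components.

Let $p_V=\det M_V\in\RR[\lambda,\phi]$. It is nonzero, as one sees by taking $\phi$ large. Let $\mathcal P$ be the countable set of irreducible factors of all the $p_V$, up to scalars. Call $p\in\mathcal P$ \emph{persistent} if $p(\lambda,\cdot)$ has a root in $I_+$ for all large $\lambda$.

For any $p$, the set of $\lambda$ admitting such a root is semialgebraic. Hence it is bounded above unless $p$ is persistent. By (b), infinitely many $p_V$ have a persistent factor. A persistent $p$ divides only finitely many $p_V$, because $\ker\cM$ is finite dimensional. Hence there are infinitely many persistent polynomials. Choose $m$ of them, $p_1,\dots,p_m$, and let $\mathcal V$ be the finite set of those $V$ for which some $p_l$ divides $p_V$.

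Two distinct elements of $\mathcal P$ have finitely many common zeros. Also, by lemma \ref{lem:res}, $t(\lambda)$ is resonant for only countably many $\lambda$. So there are arbitrarily large $\lambda$ such that $t(\lambda)$ is non-resonant and no two elements of $\mathcal P$ have a common zero $(\lambda,\phi)$. Choose such a $\lambda$ so large that (a) holds for all $V\in\mathcal V$ and each $p_l(\lambda,\cdot)$ has a root $\phi_l^+\in I_+$.

These roots are distinct, and $M_V(\lambda,\phi_l^+)$ is singular exactly when $p_l$ divides $p_V$. Different components are $q_t$-orthogonal, so (a) shows that $q_t$ is positive definite on the whole kernel. The argument for $I_-$ is the same, and one $\lambda$ serves for both signs.
\end{proof}

\section{DT-instantons on the bundles $P_r$}\label{sec:nonlin}

\subsection{Near a wall}

\begin{proposition}\label{prop:bif}
Let $r\neq0$, let $t^0\in W_r$ be non-resonant, and let $\phi\neq0$. Suppose that $N=\ker\cD^o_{t^0,\phi}$ is nonzero and that $\pm q_{t^0}$ is positive definite on $N$. Then $P_r$ carries an irreducible DT-instanton for every $t$ near $t^0$ with $\pm\delta_r(t)>0$. As $t\to t^0$, the corresponding pairs $(A,\Psi)$ tend to $(A^r,\phi H)$ in $C^1$.
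\end{proposition}
\begin{proof}
Regard $\cF_t$ as a smooth map $C^{1,1/2}\to C^{0,1/2}$. By proposition \ref{prop:diag}, the kernel of $\cD_{t^0,\phi}$ is $\cK=N\oplus\CC\bH$, and its image is $\cK^\perp$. Let $t$ be near $t^0$ and let $(z,v)\in\CC\times N$ be small. The implicit function theorem gives a unique small $w_\perp(t,z,v)\in\cK^\perp$ such that
\begin{equation}\label{eq:LS}
\cF_t\big((\phi+z)\bH+v+w_\perp\big)\in\cK .
\end{equation}
By \eqref{eq:expand}, $w_\perp(t,z,0)=0$. From now on $v$ ranges over the unit sphere of $N$, and we write
$$w_\perp(t,z,\eps v)=\eps\,\hat w(t,z,\eps,v),\qquad\eps\in\RR .$$
The map $\hat w$ is smooth, and $\hat w(t^0,0,0,v)=0$ because $\cD_{t^0,\phi}v=0$. The $N$-component of \eqref{eq:LS} at $\eps v$ is $\eps G$, where
$$G(t,z,\eps,v)=\pi_N\big((\cD_{t,\phi}+B_z)(v+\hat w)+\eps Q(v+\hat w)\big).$$
It remains to solve $G=0$ and \eqref{eq:moment}.

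At $t=t^0$ and $\eps=0$ we have $G=\pi_NB_zv+O(|z|^2)$. By \eqref{eq:B},
$$\langle B_zv,v\rangle=\overline z\sum t^0_k\|x_k\|^2-z\sum t^0_k\|y_k\|^2 .$$
This is an invertible real linear function of $z$, since $q_{t^0}(v)\neq0$. So the equation $\langle G,v\rangle=0$ determines a smooth function $z(t,\eps,v)$ vanishing at $(t^0,0,v)$. With this $z$, equation \eqref{eq:moment} follows from
$$\eps\,\sqrt{\pm q_t(v+\hat w)}=\sqrt{\pm\delta_r(t)/2}.$$
The left side vanishes at $\eps=0$ and has positive $\eps$-derivative there. So there is a unique small solution $\eps(t,v)>0$. It is smooth in $v$ and tends to $0$ as $t\to t^0$. All neighbourhoods can be chosen independently of $v$, since the sphere is compact.

For fixed $t$ we are left with a smooth map $v\mapsto G(v)$ satisfying $\langle G(v),v\rangle=0$. By uniqueness at each step, it commutes with multiplication by unit complex numbers. It thus defines a vector field on the complex projective space $\mathbb P(N)$. This space has nonzero Euler characteristic, so the vector field has a zero. We obtain a zero of $\cF_t$, which is smooth by elliptic regularity. Proposition \ref{prop:reduce} turns it into a DT-instanton.

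The $A^r$-parallel sections are the multiples of $H$, and $[a,H]\neq0$ by \eqref{eq:moment}. By lemma \ref{lem:irr}, $A$ has holonomy $\SO(3)$. The section $\Psi$ is close to $\phi H$, so it is nonzero and cannot be parallel. Hence $\overline\partial_A^*u\neq0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:all} (i) and (ii)]
Part (i) follows from propositions \ref{prop:regular} and \ref{prop:bif}. For (ii), apply proposition \ref{prop:bif} to the $2m$ kernels of proposition \ref{prop:ends}. This gives $m$ solutions on each side of the wall. The norm $\|\Psi\|$ is invariant under gauge transformations and $\SU(3)$. On the $l$-th solution it tends to $|\phi_l^\pm|\,\|H\|$, and on each side these limits are distinct.
\end{proof}

\begin{example}
For $r=r_1$ the space $N_r$ consists of the constants, and no correction term is needed. The field $(\eps E_+,0,0;H/t_1)$ is a zero of \eqref{eq:F} when $\eps^2=1-(t_2+t_3)/(2t_1)$. This is the solution of \cite{BO}. For $r=(3,-1,-2)$, which is not a multiple of a root, part (i) gives solutions for all $t$ near $(1,1,1)$ with $3t_1>t_2+2t_3$.
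\end{example}

\subsection{On the trivial bundle}

For $r=0$ there is no wall to cross. We bifurcate instead from the trivial connection at a resonant metric. After imposing a symmetry, this is a bifurcation from a simple eigenvalue, as in \cite{CR}. Let $\Gamma\cong\SU(2)$ be the upper left block of $\SU(3)$.

\begin{proof}[Proof of theorem \ref{thm:all} (iii)]
Take $r=0$, $\phi=0$ and $t^0=(4,4,1)$. Let $\Gamma$ act on fields by left translation combined with conjugation of their values. Then $\cF_t$ is equivariant, and we restrict it to invariant fields.

\medskip\noindent\textbf{Step 1:} The invariant kernel of $\cD_{t^0,0}$ has real dimension at most one.

We have $S_{t^0}=(4\Delta-3\Delta_3)^2-18\Delta_3$, where $\Delta=c_V-1$ on the $V$-component. The eigenvalues of $\Delta_3$ in weight zero have the form $l(l+1)$ with $l\geq0$ an integer. If $l(l+1)$ occurs, then $lr_3$ is a weight of $V$. Hence $\Delta\geq l(l+2)$, with equality only if $\Lambda_V=l\rho$. So on this eigenspace
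$$S_{t^0}\geq l^2(l+5)^2-18\,l(l+1).$$
The right side is positive for $l\geq2$ and zero for $l=1$. For $l=0$ we have $S_{t^0}=16\Delta^2$. Thus $\ker S_{t^0}$ is the sum of the constants and one copy of the adjoint representation.

Now $\cD_{t^0,0}$ is the tensor product of $\cD^d_{t^0}$ with the identity on the space $\RR^3$ of traceless Hermitian matrices. By proposition \ref{prop:diag}, its kernel embeds equivariantly in $(\RR^2\oplus\mathfrak{su}(3))\otimes\RR^3$. Under $\Gamma$ we have $\mathfrak{su}(3)=\RR\oplus\RR^3\oplus\CC^2$, and the claim follows.

\medskip\noindent\textbf{Step 2:} The invariant kernel of $\cD_{t,0}$ is nonzero when $A_3=A_1+A_2$.

Let $\pi:\mathfrak{sl}_3(\CC)\to\mathfrak{sl}_2(\CC)$ be the orthogonal projection to the upper left block. Define $\mu(X)(\gamma)=\pi(\gamma X\gamma^{-1})$ for $\gamma\in\SU(3)$. These functions are $\Gamma$-invariant and satisfy $Y\mu(X)=\mu([Y,X])$ and $\mu(X)^*=\mu(X^*)$.

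Take $a_k=A_k^2\mu(e_k)$ and $U=\mu(h)$, with $h$ real, diagonal and traceless. The linear part of $\cF^0$ is $\mu(\sum h_k)=0$. The linear part of $\cF^k$ vanishes if and only if
$$r_k(h)=A_k^2(A_k^2-A_i^2-A_j^2).$$
Such an $h$ exists when $\sum A_k^4=2\sum A_i^2A_j^2$, which holds if $A_3=A_1+A_2$. In particular, the invariant kernel at $t^0$ is spanned by
$$v=\big(\mu(e_1),\mu(e_2),4\mu(e_3);\ \mu(h_3)\big).$$

\medskip\noindent\textbf{Step 3:} We solve the reduced equation.

As in proposition \ref{prop:bif}, there is a smooth $\hat w(t,\eps)\perp v$ with $\hat w(t^0,0)=0$ and $\cF_t(\eps(v+\hat w))\in\RR v$. For $\eps\neq0$ this element vanishes if and only if
$$G(t,\eps):=\big\langle\cD_{t,0}(v+\hat w)+\eps Q(v+\hat w),\,v\big\rangle=0,$$
where the inner product is the real one. At $(t^0,0)$ we have $G=0$ and
$$\partial_{t_3}G=8\|\mu(e_3)\|^2+4\|\mu(h_3)\|^2>0,\qquad\partial_\eps G=\langle Q(v),v\rangle .$$

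Let $\Theta(X,Y,Z)=\tr([X,Y]Z)$ on $\mathfrak{sl}_3(\CC)$. The form $\int\tr([\mu(X),\mu(Y)]\mu(Z))$ is the $\SU(3)$-average of $\pi^*\Theta$. Being an invariant $3$-form, it equals $c\,\Theta$ for some $c$. We have $c>0$ because $\langle\pi^*\Theta,\Theta\rangle=|\pi^*\Theta|^2>0$. The terms $t_k[U^*,a_k]$ contribute $c(-4-4+32)=24c$ to $\langle Q(v),v\rangle$. The term $\frac12\sum t_k[a_k,a_k^*]$ contributes half as much, and the terms $[a_j^*,a_i^*]$ contribute $3\cdot4c$. So $\partial_\eps G=48c\neq0$.

Hence $G=0$ has a smooth solution $\eps(t)$ with $\eps(t^0)=0$ and $\partial_{t_3}\eps\neq0$. Near $t^0$, the set $\{\eps(t)=0\}$ is a graph over $(t_1,t_2)$. It is the set where $G(t,0)=0$, that is, where $\cD_{t,0}$ has a nonzero invariant kernel. By step 2 it is the graph $A_3=A_1+A_2$.

Off this graph, $\eps(v+\hat w)$ is a zero of $\cF_t$ with $a\neq0$ and $\Psi\neq0$. By lemma \ref{lem:irr}, any parallel section is a constant commuting with $a$. These constants form a $\Gamma$-invariant subspace of $\mathfrak{su}(2)$. It is proper because $a\neq0$, so it is zero. Proposition \ref{prop:reduce} now gives an irreducible DT-instanton.
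\end{proof}

\subsection{For a fixed metric}

We now need a version of proposition \ref{prop:bif} that is uniform in $r$. From here on $\Gamma$ acts by left translation alone.

We use the following theorem of Hebey and Vaugon \cite{HV}. Suppose a compact group acts isometrically on a closed $n$-manifold, with minimal orbit dimension $d$, and let $1\le p<n-d$. Then the invariant functions in $W^{1,p}$ embed continuously in $L^{(n-d)p/(n-d-p)}$.

The stabilizers of $\Gamma$ on $\FF$ are abelian, and the minimal orbit dimension is $2$. By Kato's inequality, $\Gamma$-invariant fields and sections therefore satisfy
\begin{equation}\label{eq:sob}
\|w\|_{4p/(4-p)}\le C_p\big(\|\nabla w\|_p+\|w\|_p\big),\qquad1\le p<4,
\end{equation}
with $C_p$ independent of $r$.

\begin{lemma}\label{lem:reg}
Every $\Gamma$-invariant $W^{1,2}$ zero $w$ of $\cF_t$ is smooth.
\end{lemma}
\begin{proof}
Write $w=w_1+w_2$ with both terms invariant, $w_2$ smooth and $\|w_1\|_4$ small. Let $\pi_0$ be the projection to $\ker\cD_{t,0}$, and view $Q$ as a symmetric bilinear map. By \eqref{eq:sob} and H\"older's inequality, $\cD_{t,0}+\pi_0+Q(w_1,\cdot)$ is an isomorphism $W^{1,p}\to L^p$ on invariant fields, both for $p=2$ and for $p=3$. It sends $w$ to $\frac12\delta_r(t)\bH+\pi_0w-Q(w_2,w)$, which is in $L^4$. So $w\in W^{1,3}$, and $w\in L^{12}$ by \eqref{eq:sob}. The equation then gives $w\in W^{1,6}$, and the usual bootstrap applies.
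\end{proof}

\begin{proposition}\label{prop:large}
Fix a non-resonant $t$ and a constant $K>0$. If $|r|$ is sufficiently large and
$$n_1n_2n_3>0,\qquad\min_k|n_k|\geq|r|/K,\qquad0<\delta_r(t)\le K/|r|,$$
then $P_r$ carries an irreducible DT-instanton for the metric $t$.
\end{proposition}
\begin{proof}
Relabel so that $n_1>0>n_2,n_3$. Put $\ell=|r|$, $\phi=1/t_1$, $\cD=\cD_{t,\phi}$ and $\cK=N_r\oplus\CC\bH$. The constants $c,C>0$ below depend only on $t$ and $K$, and $\ell$ is assumed large. Define
$$\|w\|_*=\|\nabla w\|+\|w^d\|+\ell^{1/2}\|w^o\| .$$

\medskip\noindent\textbf{Step 1:} We show that $\|w\|_*\le C\|\cD w\|$ for $w\perp\cK$. This is an instance of the familiar spectral gap for Dirac operators twisted by a line bundle with large nondegenerate curvature.

For diagonal $w$ the estimate follows from proposition \ref{prop:diag}, since $\cD^d_t$ does not depend on $r$. Let $w$ be off-diagonal. Attach three vector fields to each of its eight entries:
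$$x_k:\ f_k,e_i,e_j;\qquad y_k:\ e_k,f_i,f_j;\qquad\xi:\ e_1,e_2,e_3;\qquad\eta:\ f_1,f_2,f_3 .$$
Let $E$ be the sum of $\|Xs\|^2$ over all entries $s$ and all $X$ attached to $s$.

Expand $\sum t_it_j\|(Rx)_k+t_kf_k\eta\|^2+\|f\cdot tx\|^2$ using \eqref{eq:bochner}. By \eqref{eq:R}, the cross term between $x$ and $\eta$ is $2t_1t_2t_3\Re\langle f\cdot x,\eta\rangle$, which has only one derivative. The entries $y,\xi$ are handled in the same way. The zeroth order terms of \eqref{eq:D} are bounded independently of $r$. Hence
\begin{equation}\label{eq:garding}
\|\cD w\|^2\geq cE-C\|w\|\big(\|\nabla w\|+\|w\|\big).
\end{equation}

By \eqref{eq:weight}, each entry $s$ satisfies $\|e_ks\|^2-\|f_ks\|^2=(n_k+O(1))\|s\|^2$. So each of $\|e_1s\|^2$, $\|f_2s\|^2$, $\|f_3s\|^2$ is at least $c\ell\|s\|^2$. Every entry except $x_1$ has one of these three vector fields attached to it. The entry $x_1$ contributes $\langle\Box_1x_1,x_1\rangle$ to $E$. By \eqref{eq:gap} this is at least $c\ell\|x_1\|^2$, because $w\perp N_r$. Thus $E\geq c\ell\|w\|^2$.

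For each $k$, one of $e_k,f_k$ is attached to every entry. So $\|\nabla w\|^2\le2E+C\ell\|w\|^2\le CE$. The error term in \eqref{eq:garding} is therefore at most $C\ell^{-1/2}E$, and the estimate follows. As $\cD$ is self-adjoint and elliptic and annihilates $\cK$, it has an inverse $\cD^{-1}$ on $\cK^\perp$.

\medskip\noindent\textbf{Step 2:} We estimate the invariant element of $N_r$.

Each irreducible representation of $\SU(3)$ contains exactly one line of $\SU(2)$-fixed vectors. In $N_r$ this line is spanned by
$$\sigma(\gamma)=\gamma_{33}^{\,p_2}\ \overline\gamma_{32}^{\,p_3},\qquad p_2=|n_2|-1,\quad p_3=|n_3|-1 .$$
Indeed, the matrix entries $\gamma_{33}$ and $\overline\gamma_{32}$ are $\Gamma$-invariant and are annihilated by $f_1,e_2,e_3$, and $\sigma$ has weight $r_1-r$. The third row of $\gamma$ is uniformly distributed on $S^5$, so
$$\|\sigma\|^2=\frac{2\,p_2!\,p_3!}{(p_2+p_3+2)!},\qquad\|\sigma\|_4^4=\frac{2\,(2p_2)!\,(2p_3)!}{(2p_2+2p_3+2)!}.$$
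Since $p_2+p_3+2=n_1$, Stirling's formula gives
$$\frac{\|\sigma\|_4^4}{\|\sigma\|^4}=\frac{n_1^2}{2}\binom{2p_2}{p_2}\binom{2p_3}{p_3}\binom{2n_1-2}{n_1-1}^{-1}\le C\ell^{3/2}.$$
So the field $v\in N_r$ given by $\sigma/\|\sigma\|$ has $\|v\|=1$ and $\|v\|_4\le C\ell^{3/8}$.

\medskip\noindent\textbf{Step 3:} We find an invariant zero of $\cF_t$ of the form $(\phi+z)\bH+\eps v+w$, with $w\perp\cK$.

Put
$$\eps_0=\big(\delta_r(t)/(2t_1)\big)^{1/2},\qquad\alpha=\eps_0\ell^{3/8}\le C\ell^{-1/8},$$
and let $(\eps,z)$ range over the compact convex set $Y=[\eps_0/2,2\eps_0]\times\{|z|\le\ell^{1/4}\}$. Let $\Pi$ be the projection to $\cK^\perp$. Since $B_zv=\overline zt_1v$, the $\cK^\perp$-component of the equation is
$$w=-\cD^{-1}\Pi\big(B_zw+Q(\eps v+w)\big).$$
We have $\|B_zw\|\le C\ell^{-1/4}\|w\|_*$ and $\|\eps v\|_4\le C\alpha$. Also $\|Q(w_1,w_2)\|\le C\|w_1\|_4\|w_2\|_4$, and $\|w\|_4\le C\|w\|_*$ by \eqref{eq:sob}. By step 1, the right side is a contraction of a ball $\|w\|_*\le C\alpha^2$ of invariant fields in $\cK^\perp$, uniformly on $Y$. Its fixed point $w(\eps,z)$ is continuous in $(\eps,z)$.

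The invariant part of $\cK$ is $\CC v\oplus\CC\bH$. We have $\langle B_zw,v\rangle=\overline zt_1\langle w,v\rangle=0$ and $q_t(\eps v+w)=t_1\eps^2+q_t(w)$. So the remaining equations are
\begin{equation}\label{eq:finite}
\eps=\big(\eps_0^2-q_t(w)/t_1\big)^{1/2},\qquad\overline z=-\frac{\langle Q(\eps v+w),v\rangle}{t_1\eps}.
\end{equation}
Here $|q_t(w)|\le C\ell^{-1}\alpha^4\le C\ell^{-1/2}\eps_0^2$. Moreover $Q(\eps v)$ is diagonal, so $|\langle Q(\eps v+w),v\rangle|\le C\alpha^3$. The second right side in \eqref{eq:finite} thus has modulus at most $C\alpha^2\ell^{3/8}\le C\ell^{1/8}$. So \eqref{eq:finite} is the fixed point equation of a continuous map $Y\to Y$, and Brouwer's theorem gives a solution. Lemma \ref{lem:reg} and proposition \ref{prop:reduce} produce a smooth DT-instanton $(A,u)$.

\medskip\noindent\textbf{Step 4:} We check that it is irreducible.

Since $p_1(P_r)\neq0$, the connection $A$ is not flat. Its parallel sections therefore form a space of dimension at most one, on which $\Gamma$ acts trivially. Let $s=s_0+s'$ be parallel, decomposed as in lemma \ref{lem:irr}. We have $\|s'\|\le C\|\nabla s'\|$, by the Poincar\'e inequality on the diagonal part and by \eqref{eq:weight} on the off-diagonal part. Lemma \ref{lem:irr} and \eqref{eq:sob} give
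$$\|\nabla s'\|\le C\|a\|_4\|s'\|_4\le C\alpha\|\nabla s'\| .$$
So $s'=0$ and $[a,s_0]=0$. As $[a,H]\neq0$, we get $s=0$.

It remains to show that $F_A^{0,2}\neq0$. Pair the $E_+$-entry of
$$F(e_2,e_3)^*=(f_3a_2^*-f_2a_3^*)-a_1+[a_3^*,a_2^*]$$
with $\sigma/\|\sigma\|$. The first term gives $0$, because $e_2\sigma=e_3\sigma=0$. The second gives $-\eps$. The third is a sum of products of a diagonal and an off-diagonal entry of $w$, so its contribution has modulus at most
$$C\|w\|_4\,\|w^o\|\,\|v\|_4\le C\alpha^4\ell^{-1/8}=C\eps_0\alpha^3\ell^{1/4}\le C\eps_0\ell^{-1/8}.$$
This is smaller than $\eps$. Hence $\overline\partial_A^*u=F_A^{0,2}\neq0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:ae}]
We have $\delta_r(t)=n_1(t_1-t_3)+n_2(t_2-t_3)$. So $t$ lies on no wall exactly when $t_1-t_3$ and $t_2-t_3$ are linearly independent over $\mathbb Q$. By lemma \ref{lem:res}, the metrics that are resonant or lie on a wall are contained in the zero sets of countably many nonzero homogeneous rational polynomials. They form a null set, and no metric in (a) or (b) is among them.

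Now let $t$ be non-resonant and on no wall. Then $\theta=(t_3-t_1)/(t_2-t_3)$ is irrational, and $\delta_r(t)=(t_2-t_3)(n_2-\theta n_1)$. Let $m_2/m_1$, with $m_1>0$, run through the continued fraction convergents of $\theta$. Put
$$r=\pm(m_1,\,m_2,\,-m_1-m_2),$$
where $\pm$ is the sign of $-\theta(1+\theta)$. Since $r/m_1\to\pm(1,\theta,-1-\theta)$, there is $K$ such that eventually $n_1n_2n_3>0$ and $\min|n_k|\geq|r|/K$.

The numbers $m_2-\theta m_1$ alternate in sign and have modulus less than $1/m_1$. After enlarging $K$, every second convergent therefore gives $0<\delta_r(t)\le K/|r|$. Proposition \ref{prop:large} applies to infinitely many of these weights. By the appendix, their bundles are pairwise non-isomorphic.
\end{proof}

\appendix

\section{Distinguishing the bundles $P_r$}

The homomorphisms $T^2\to\SO(3)$ defining $P_r$ and $P_{-r}$ are conjugate, so $P_r\cong P_{-r}$. For the converse we use $p_1(P_r)=c_1(L_r)^2$. In Borel's presentation, $H^4(\FF,\RR)$ is the space of quadratic forms on the Lie algebra of $T^2$, modulo the Killing form. The class $p_1(P_r)$ corresponds to a fixed nonzero multiple of $r^2$. The form $r^2-r'^2=(r-r')(r+r')$ vanishes on a line, whereas the Killing form is definite. So $p_1(P_r)=p_1(P_{r'})$ forces $r'=\pm r$. In particular $p_1(P_r)\neq0$ for $r\neq0$.

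\end{document}
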